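\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of the energy asymptotics]{A short proof of the energy asymptotics for a weighted Dirichlet to Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Miraglio and Valdinoci found the $\Gamma$-limit of a double-well energy driven by the weighted Dirichlet to Neumann operator of a slab. It is a multiple of the perimeter when the fractional parameter $s$ lies in $[1/2,1)$, and it is nonlocal when $s\in(0,1/2)$. Their proof rests on the theorem of Savin and Valdinoci for the fractional Allen--Cahn energy.

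We give a short direct proof, which uses no earlier $\Gamma$-convergence result and needs only a continuous potential. For $s=1/2$ the lower bound follows from Fatou's lemma, applied to difference quotients on a logarithmic scale. For $s>1/2$ it follows by averaging one elementary inequality over parallel segments.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with a layer of fluid of finite depth, whose density is a power of the distance from the surface. The map that sends the velocity potential on the surface to the weighted vertical velocity is a nonlocal operator. Miraglio and Valdinoci~\cite{MV} proved two results about it: they computed its Fourier symbol, and they determined the sharp-interface limit of its energy in the presence of a double-well potential. Our aim is a short and self-contained proof of the second result. We also rederive the first, so that no statement of~\cite{MV} is assumed.
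\medskip

Here is the setting. Let $n\ge1$, $s\in(0,1)$ and $a:=1-2s$. Given a smooth bounded function $u$ on $\R^n$, let $v$ be a bounded solution of
\begin{equation}\label{slab}
\begin{cases}
\operatorname{div}(y^a\nabla v)=0 &\text{in }\R^n\times(0,1),\\
v_y=0 &\text{on }\R^n\times\{1\},\\
v=u &\text{on }\R^n\times\{0\},
\end{cases}
\qquad\text{and set}\qquad
\mathcal{L}_au:=-\lim_{y\to0^+}y^av_y(\cdot,y).
\end{equation}
It is enough that the datum $u$ be attained in $L^1_{\rm loc}$, and the last limit is taken in the sense of tempered distributions. The case $a=0$, in which the symbol is $\abs{\xi}\tanh\abs{\xi}$, was studied by de la Llave and Valdinoci~\cite{DllV}. The physical model is described in~\cite{DMV}.

We write $\widehat u(\xi):=\int e^{-ix\cdot\xi}u(x)\,dx$, and $I_\mu$ denotes the modified Bessel function of the first kind.

\begin{theorem}[Miraglio, Valdinoci \cite{MV}]\label{thm_symbol}
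If $u$ is smooth, bounded and integrable, then $\widehat{\mathcal{L}_au}=S_s\widehat u$, where
\begin{equation}\label{symbol}
S_s(\xi):=\mathcal{C}_s\,\abs{\xi}^{2s}\,\frac{I_{1-s}(\abs{\xi})}{I_{s-1}(\abs{\xi})},
\qquad
\mathcal{C}_s:=2^{1-2s}\,\frac{\Gamma(1-s)}{\Gamma(s)}.
\end{equation}
The symbol is positive for $\xi\neq0$ and increases with $\abs{\xi}$. Moreover,
\begin{equation}\label{asymptotics}
\lim_{\abs{\xi}\to0}\frac{S_s(\xi)}{\abs{\xi}^2}=\frac1{2-2s},
\qquad
\lim_{\abs{\xi}\to\infty}\frac{S_s(\xi)}{\abs{\xi}^{2s}}=\mathcal{C}_s.
\end{equation}
\end{theorem}

The formula in~\cite{MV} is the same one, written by means of $J_\mu(-it)=e^{-i\pi\mu/2}I_\mu(t)$.
\medskip

We turn to the energy. The potential $W$ is only required to satisfy
\begin{equation}\label{potential}
W\in C([0,1]),\qquad W(0)=W(1)=0,\qquad W>0\ \text{ in }(0,1).
\end{equation}
In~\cite{MV} it is also assumed to be of class $C^{2,\gamma}$, with nondegenerate wells. Let $X$ be the set of measurable functions $u:\R^n\to[0,1]$ with compact support, with the distance of $L^1(\R^n)$. For $\e\in(0,1)$ and $u\in X$, put
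\[
\F_\e(u):=\lambda_\e\left(\int_{\R^n}S_s\abs{\widehat u}^2\,d\xi+\e^{-2s}\int_{\R^n}W(u)\,dx\right),
\quad
\lambda_\e:=\begin{cases}
1&\text{if }s<1/2,\\
\abs{\log\e}^{-1}&\text{if }s=1/2,\\
\e^{2s-1}&\text{if }s>1/2.
\end{cases}
\]
The limit functional $\F:X\to[0,+\infty]$ is given on characteristic functions by
\[
\F(\chi_E):=\begin{cases}
\displaystyle\int_{\R^n}S_s\abs{\widehat{\chi_E}}^2\,d\xi&\text{if }s\in(0,1/2),\\[2mm]
c_\#\Per(E)&\text{if }s\in[1/2,1),
\end{cases}
\]
and it equals $+\infty$ on the rest of $X$. For $s=1/2$ the constant is $c_\#:=2(2\pi)^{n-1}$. For $s>1/2$ it is the positive number defined by the one-dimensional problem~\eqref{tension}.\footnote{For $s>1/2$ the constant depends on $W$ as well as on $n$ and $s$, a dependence left implicit in~\cite{MV}. Indeed, by rescaling~\eqref{tension}, replacing $W$ with $\kappa W$ multiplies $c_\#$ by $\kappa^{1-1/(2s)}$.} The main theorem is the following.

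\begin{theorem}[Miraglio, Valdinoci \cite{MV}]\label{thm_main}
Let $n\ge1$ and $s\in(0,1)$, and assume~\eqref{potential}. Then $\F$ is the $\Gamma$-limit of $\F_\e$ in $X$. That is, for each $u\in X$:
\begin{itemize}
\item[(i)] whenever $u_\e\to u$ in $X$, we have $\displaystyle\liminf_{\e\to0^+}\F_\e(u_\e)\ge\F(u)$;
\item[(ii)] for some family $u_\e\to u$ in $X$, we have $\displaystyle\limsup_{\e\to0^+}\F_\e(u_\e)\le\F(u)$.
\end{itemize}
\end{theorem}

All the difficulty lies in the range $s\ge1/2$. There, the proof in~\cite{MV} replaces $S_s$ with $\mathcal{C}_s\abs{\xi}^{2s}$, invokes the $\Gamma$-convergence theorem of Savin and Valdinoci~\cite{SV}, and then cuts off their recovery sequence. The theorem of~\cite{SV} relies in turn on an interaction estimate from~\cite{SV2}, on the theory of one-dimensional minimizers in~\cite{PSV}, and on a gluing construction with two successive selections of shells.

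Other approaches to the fractional Allen--Cahn energy are known. The one-dimensional problem is treated in~\cite{ABS,Gon,PV}. For $s=1/2$, Heilmann~\cite{H} gave a simplified proof in any dimension, by interaction estimates on cylinders and a blow-up argument. For $s>1/2$, Caldwell~\cite{C} deduces the lower bound from the theorem of Alberti and Bellettini~\cite{AB}, and the upper bound from a gluing theorem modeled on~\cite{SV}. Braides and Picerni~\cite{BP} treat higher-order energies by a cell formula and a gluing theorem. These works also address matters that are not part of Theorem~\ref{thm_main} and are not considered here, such as compactness, bounded domains and anisotropic kernels.
\medskip

Our proof uses no blow-up, selection of shells, rearrangement or compactness theorem, and it does not need an optimal profile to exist. We bound the difference quotients of the limit function directly by the energy. When $s=1/2$, each scale $\e^t$ with $t\in(0,1)$ detects the whole perimeter, and we integrate in $t$. When $s>1/2$, we squeeze a function on a segment between two ramps, which turns it into a competitor for $c_\#$. The error made in the potential need not be small on a given segment. However, its average over the translates of the segment tends to zero, simply because $u_\e\to u$ in $L^1$.

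Several ingredients are borrowed. The comparison of $S_s$ with $\abs{\xi}^{2s}$ comes from~\cite{MV}, and the argument for $s<1/2$ is that of~\cite{SV,MV}. Slicing in one direction and then optimizing the direction locally is a classical scheme for local energies, see~\cite{B}. A Fourier comparison with one-dimensional energies, of the same kind as~\eqref{slicing} below, is used on a periodicity cell in~\cite{BP}. The use of difference quotients is in the spirit of~\cite{BBM,P}, and the recovery sequence is the usual function of the signed distance, as in~\cite{M,SV}.

\subsection*{Structure of the paper}
Section~\ref{sec_fourier} contains the proof of Theorem~\ref{thm_symbol} and some formulas for the Gagliardo seminorm. Theorem~\ref{thm_main} is proved in Section~\ref{sec_local} for $s\ge1/2$ and in Section~\ref{sec_nonlocal} for $s<1/2$. These two sections use only that $S_s$ is nonnegative, is locally bounded, and satisfies the second limit in~\eqref{asymptotics}.

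\section{The operator and the energy in Fourier variables}\label{sec_fourier}

We begin with the symbol, which we compute by separation of variables as in~\cite{DllV,MV}.

\begin{proof}[Proof of Theorem~\ref{thm_symbol}]
For $\mu>-1$, let
\[
f_\mu(z):=\Gamma(\mu+1)\Big(\frac z2\Big)^{-\mu}I_\mu(z)=\sum_{k\ge0}\frac{\Gamma(\mu+1)}{k!\,\Gamma(\mu+k+1)}\Big(\frac z2\Big)^{2k}.
\]
With $t:=\abs{\xi}$, formula~\eqref{symbol} reads $S_s=\frac{t^2}{2-2s}f_{1-s}(t)/f_{s-1}(t)$. Hence $S_s$ is smooth on $\R^n$ and positive for $\xi\ne0$, and the first limit in~\eqref{asymptotics} holds. The second follows from $I_\mu(t)\sim e^t/\sqrt{2\pi t}$ as $t\to\infty$, see~\cite[\S10.30]{NIST}.

Define
\[
\phi(\xi,y):=f_{-s}(ty)-\frac{S_s(\xi)}{2s}\,y^{2s}f_s(ty).
\]
The series gives $f_\mu'=\frac{z}{2\mu+2}f_{\mu+1}$ and $(z^{2\mu+2}f_{\mu+1})'=(2\mu+2)z^{2\mu+1}f_\mu$. Therefore
\[
y^a\phi_y=\frac{t^2y^{2-2s}}{2-2s}f_{1-s}(ty)-S_sf_{s-1}(ty),
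\qquad
(y^a\phi_y)_y=t^2y^a\phi.
\]
In particular $\phi_y=0$ at $y=1$, while $\phi\to1$ and $y^a\phi_y\to-S_s$ in $C^\infty_{\rm loc}(\R^n)$ as $y\to0^+$. By convexity, $\phi(\xi,\cdot)$ minimizes $\int_0^1y^a(\abs{\psi'}^2+t^2\psi^2)\,dy$ under the constraint $\psi(0)=1$. An integration by parts shows that the minimum is $S_s$, which thus increases strictly with $t$.

Now let $v$ be as in~\eqref{slab}. By elliptic estimates, its derivatives are bounded away from $\{y=0\}$. The equation gives $y^av_y=\Delta_x\int_y^1\sigma^av(\cdot,\sigma)\,d\sigma$, so the limit that defines $\mathcal{L}_au$ exists. The Fourier transform $\widehat v$ in the variable $x$ solves the same ordinary differential equation as $\phi$. Hence the distribution $y^a(\phi\,\widehat v_y-\phi_y\widehat v)$ does not depend on $y$, and it vanishes at $y=1$. Letting $y\to0^+$, we obtain $\widehat{\mathcal{L}_au}=S_s\widehat u$.
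\end{proof}

Next we normalize the Gagliardo seminorm to match the behavior of $S_s$ at infinity. For $d\in\{1,n\}$ and an open set $U\subset\R^d$, let
\[
[u]_U^2:=k_d\iint_{U\times U}\frac{\abs{u(x)-u(y)}^2}{\abs{x-y}^{d+2s}}\,dx\,dy,
\qquad
k_d:=(2\pi)^n\mathcal{C}_s\left(\int_{\R^d}\frac{\abs{e^{ih_1}-1}^2}{\abs{h}^{d+2s}}\,dh\right)^{-1}.
\]
We omit $U$ when it is the whole space. We write $\norm{\cdot}_p$ for the norm of $L^p(\R^d)$ and $\tau_hu:=u(\cdot+h)-u$, so that
\[
[u]^2=k_d\int_{\R^d}\norm{\tau_hu}_2^2\,\frac{dh}{\abs{h}^{d+2s}}.
\]
Once a direction $\nu\in\Sph$ is fixed, sections of functions and sets are denoted by $u^x(t):=u(x+t\nu)$ and $U^x:=\{t\in\R:x+t\nu\in U\}$. We always use Borel representatives.

\begin{lemma}
Let $w\in L^2(\R^n)$, let $\nu\in\Sph$, and let $f\ge0$ be a Borel function on $\R$. Then
\begin{gather}
\int_{\nu^\perp}[w^z]^2\,dz\le[w]^2=\mathcal{C}_s\int_{\R^n}\abs{\xi}^{2s}\abs{\widehat w}^2\,d\xi,\label{slicing}\\
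k_n\int_{\R^n}\frac{f(h\cdot\nu)}{\abs{h}^{n+2s}}\,dh=k_1\int_\R\frac{f(t)}{\abs{t}^{1+2s}}\,dt,\label{marginal}\\
k_n\int_{\Sph}\abs{\theta\cdot\nu}\,d\theta=2(2\pi)^{n-1}=c_\#\qquad\text{if }s=1/2.\label{sphere}
\end{gather}
\end{lemma}

\begin{proof}
Plancherel's theorem gives $[g]^2=(2\pi)^{n-d}\mathcal{C}_s\int\abs{\xi}^{2s}\abs{\widehat g}^2\,d\xi$ for $g\in L^2(\R^d)$. The case $d=n$ is the equality in~\eqref{slicing}. The case $d=1$, together with Plancherel's theorem in $z$, shows that the first term of~\eqref{slicing} equals $\mathcal{C}_s\int\abs{\xi\cdot\nu}^{2s}\abs{\widehat w}^2\,d\xi$. The inequality follows from $\abs{\xi\cdot\nu}\le\abs{\xi}$.

By homogeneity, the integral of $\abs{h}^{-n-2s}$ over $\{h\cdot\nu=t\}$ is a multiple of $\abs{t}^{-1-2s}$. So~\eqref{marginal} holds up to a factor independent of $f$, and the choice $f(t)=\abs{e^{it}-1}^2$ shows that the factor is $1$. For~\eqref{sphere}, compute $k_n$ in polar coordinates, using $\mathcal{C}_{1/2}=1$ and $\int_0^\infty\abs{e^{ir\theta_1}-1}^2r^{-2}\,dr=\pi\abs{\theta_1}$.
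\end{proof}

\section{$\Gamma$-convergence for $s\in[1/2,1)$}\label{sec_local}

In this section $s\ge1/2$, so that $\lambda_\e\to0$. After some reductions and three lemmas, we prove the lower bound and then the upper bound.

For an open subset $U$ of $\R$ or of $\R^n$, set
\[
\G_\e(u,U):=\lambda_\e\left([u]_U^2+\e^{-2s}\int_UW(u)\,dx\right),
\]
again omitting $U$ when it is the whole space. By~\eqref{asymptotics}, for every $\delta\in(0,1)$ we have $\big|S_s(\xi)-\mathcal{C}_s\abs{\xi}^{2s}\big|\le\delta\,\mathcal{C}_s\abs{\xi}^{2s}+C_\delta$. Since $\norm{\widehat u}_2^2\le(2\pi)^n\norm{u}_1$ for $u\in X$, it follows that
\[
(1-\delta)\G_\e(u)-C'_\delta\lambda_\e\norm{u}_1\le\F_\e(u)\le(1+\delta)\G_\e(u)+C'_\delta\lambda_\e\norm{u}_1.
\]
Hence \emph{it suffices to prove Theorem~\ref{thm_main} with $\G_\e$ in place of $\F_\e$.}

In proving (i), we may assume that the lower limit is finite. We then restrict $\e$ to a sequence along which it is attained, the energies are bounded, and $u_\e\to u$ almost everywhere. By Fatou's lemma and~\eqref{potential},
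\begin{equation}\label{wells}
\int_{\R^n}W(u_\e)\,dx\le \frac{C\e^{2s}}{\lambda_\e}\to0,\qquad\text{and so}\qquad u=\chi_E\ \text{ for some set }E.
\end{equation}

Recall that $\Per(E)=\abs{D\chi_E}(\R^n)$. The variation of $u$ in the direction $\nu$ on an open set $U$ is
\[
\abs{\partial_\nu u}(U):=\sup\left\{\int u\,\partial_\nu\varphi\,dx\ :\ \varphi\in C_c^\infty(U),\ \abs{\varphi}\le1\right\}.
\]
If $\abs{\partial_\nu u}(\R^n)$ is finite for $n$ independent directions, then $u\in BV(\R^n)$. Difference quotients control this variation. Indeed, if $g_j\to u$ in $L^1(\R^n)$, $r_j\to0^+$ and $\varphi$ is as above, then moving the difference onto $\varphi$ gives
\begin{equation}\label{quotients}
\int u\,\partial_\nu\varphi\,dx=-\lim_{j\to\infty}\frac1{r_j}\int\varphi\,\tau_{r_j\nu}g_j\,dx\le\liminf_{j\to\infty}\frac1{r_j}\int_{\supp\varphi}\abs{\tau_{r_j\nu}g_j}\,dx.
\end{equation}

The first lemma compares a function $u$ with its rounding $u^*:=\chi_{\{u>1/2\}}$.

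\begin{lemma}\label{lem_round}
For each $\delta\in(0,1/2)$ there is $C_\delta$ such that, for all $u:\R^d\to[0,1]$ and $h\in\R^d$,
\[
(1-2\delta)^2\norm{\tau_hu^*}_1\le\norm{\tau_hu}_2^2+C_\delta\int_{\R^d}W(u)\,dx.
\]
\end{lemma}

\begin{proof}
Suppose that $u^*(x+h)\ne u^*(x)$. Then either $\abs{u(x+h)-u(x)}\ge1-2\delta$, or one of the values $u(x+h)$ and $u(x)$ lies in $[\delta,1-\delta]$. Integrating in $x$, we get the claim with $C_\delta=2/\min_{[\delta,1-\delta]}W$.
\end{proof}

The second lemma takes the place of the gluing constructions.

\begin{lemma}\label{lem_squeeze}
Let $\alpha\le\beta$ be functions on $\R^d$ that agree outside an open set $U$. Given $v:U\to\R$, let $w:=\max\{\alpha,\min\{v,\beta\}\}$ in $U$ and $w:=\alpha$ elsewhere. Then
\[
[w]^2\le[v]_U^2+[\alpha]^2+[\beta]^2.
\]
\end{lemma}

\begin{proof}
If $x,y\in U$, then $\abs{w(x)-w(y)}$ is at most the largest of $\abs{v(x)-v(y)}$, $\abs{\alpha(x)-\alpha(y)}$ and $\abs{\beta(x)-\beta(y)}$. If one of the points, say $y$, is not in $U$, then $w(y)=\alpha(y)=\beta(y)$, so
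\[
\alpha(x)-\alpha(y)\le w(x)-w(y)\le\beta(x)-\beta(y).
\]
It remains to square and integrate.
\end{proof}

We call \emph{profile} a measurable function $\gamma:\R\to[0,1]$ that equals $0$ near $-\infty$ and $1$ near $+\infty$. For $s>1/2$ we define
\begin{equation}\label{tension}
c_\#:=\inf\left\{[\gamma]^2+\int_\R W(\gamma)\,dt\ :\ \gamma\text{ is a profile}\right\}=\inf_\gamma\G_1(\gamma).
\end{equation}
Every Lipschitz profile has finite energy, because $\norm{\tau_h\gamma}_2^2\le C\min\{h^2,\abs{h}\}$ and $1<2s<2$. Also $c_\#>0$. Indeed, for every profile and $h>0$ we have $\norm{\tau_h\gamma^*}_1\ge\int\tau_h\gamma^*\,dt=h$. So Lemma~\ref{lem_round} with $\delta=1/4$, integrated over $h\in(1,2)$, gives $1/4\le C\G_1(\gamma)$ with $C$ independent of $\gamma$.

The third lemma says that a transition along a segment costs almost $c_\#$. In its statement,
\[
\omega(t):=\max\big\{W(p)\ :\ p\in[0,1],\ \min\{p,1-p\}\le t\big\}.
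\]
This function is bounded and nondecreasing, and $\omega(t)\to0$ as $t\to0^+$.

\begin{lemma}\label{lem_segment}
Let $s>1/2$. There is $C_0=C_0(n,s)$ such that, for all $L>0$, $r\ge2L\e$, $v:(0,r)\to[0,1]$ and $p,q\in\{0,1\}$,
\begin{multline*}
\big(c_\#-C_0L^{1-2s}\big)\abs{p-q}\le\G_\e\big(v,(0,r)\big)\\
+\int_0^L\Big(\omega\big(\abs{v(\e t)-p}\big)+\omega\big(\abs{v(r-\e t)-q}\big)\Big)\,dt.
\end{multline*}
\end{lemma}

\begin{proof}
The case $p=q$ is trivial, so after a reflection we may take $p=0$ and $q=1$. Since $\G_\e(v,(0,r))=\G_1(v(\e\,\cdot),(0,r/\e))$, we may also take $\e=1$.

Let $\gamma_0(t):=\min\{1,\max\{t,0\}\}$, and consider the two ramps
\[
\beta(t):=\gamma_0(t/L),\qquad\alpha(t):=\beta(t-r+L).
\]
They satisfy $\alpha\le\beta$, they agree outside $(0,r)$, and $[\alpha]^2=[\beta]^2=L^{1-2s}[\gamma_0]^2$. The function $w$ of Lemma~\ref{lem_squeeze} is a profile. Hence, with $C_0:=2[\gamma_0]^2$,
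\[
c_\#\le\G_1(w)\le[v]^2_{(0,r)}+C_0L^{1-2s}+\int_0^rW(w)\,dt.
\]
On $(L,r-L)$ we have $w=v$. On $(0,L)$ we have $w\le v$, so $W(w)\le\omega(v)$. On $(r-L,r)$ we have $w\ge v$, so $W(w)\le\omega(1-v)$. The claim follows.
\end{proof}

We can now prove the two inequalities.

\begin{proof}[Proof of Theorem~\ref{thm_main}\,{\rm(i)} for $s=1/2$]
We keep only the increments $h$ with $\e<\abs{h}<1$ and write them as $h=\e^t\theta$. This change of variables absorbs the factor $\lambda_\e$:
\[
\G_\e(u_\e)\ge k_n\int_{\Sph}\int_0^1\e^{-t}\norm{\tau_{\e^t\theta}u_\e}_2^2\,dt\,d\theta.
\]
Fix $\theta\in\Sph$ and $t\in(0,1)$. By~\eqref{wells} we have $\e^{-t}\int W(u_\e)\le C\e^{1-t}\abs{\log\e}\to0$. Moreover $u=\chi_E$, so $\abs{u_\e^*-u}\le2\abs{u_\e-u}$ and $u_\e^*\to u$ in $L^1$. Lemma~\ref{lem_round}, in which $\delta$ is arbitrary, and~\eqref{quotients} now give
\[
\liminf_{\e\to0^+}\e^{-t}\norm{\tau_{\e^t\theta}u_\e}_2^2
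\ge\liminf_{\e\to0^+}\e^{-t}\norm{\tau_{\e^t\theta}u^*_\e}_1
\ge\abs{\partial_\theta u}(\R^n).
\]
By Fatou's lemma,
\[
\liminf_{\e\to0^+}\G_\e(u_\e)\ge k_n\int_{\Sph}\abs{\partial_\theta u}(\R^n)\,d\theta.
\]
The integrand is thus finite for almost every $\theta$, so $u\in BV(\R^n)$. Writing $Du=\nu\abs{Du}$ with $\abs{\nu}=1$, we have $\abs{\partial_\theta u}(\R^n)=\int\abs{\theta\cdot\nu}\,d\abs{Du}$. By~\eqref{sphere}, the right-hand side above equals $c_\#\Per(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}\,{\rm(i)} for $s\in(1/2,1)$]
\textbf{Step 1.} We show that, for every open set $U\subset\R^n$ and every $\nu\in\Sph$,
\begin{equation}\label{directional}
c_\#\abs{\partial_\nu u}(U)\le\liminf_{\e\to0^+}\G_\e(u_\e,U).
\end{equation}
Let $K\subset U$ be compact, and choose $\eta\in C_c^\infty(U;[0,1])$ equal to $1$ on an open set $V\supset K$. The function $w:=\min\{u_\e,\eta\}$ agrees with $u_\e$ on $V$. By~\eqref{slicing}, and by Lemma~\ref{lem_squeeze} with $\alpha=0$ and $\beta=\eta$,
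\[
\int_{\nu^\perp}[u_\e^z]^2_{V^z}\,dz\le\int_{\nu^\perp}[w^z]^2\,dz\le[w]^2\le[u_\e]_U^2+[\eta]^2.
\]
Fix $0<r<\dist(K,\R^n\setminus V)$. If $x=z+t\nu\in K$ with $z\in\nu^\perp$, then $(t,t+r)\subset V^z$. A given point, or pair of points, lies in $(t,t+r)$ only for a set of $t$ of measure at most $r$. Hence Fubini's theorem and the last display yield
\begin{equation}\label{average}
\frac1r\int_K\G_\e\big(u_\e^x,(0,r)\big)\,dx\le\int_{\nu^\perp}\G_\e(u_\e^z,V^z)\,dz\le\G_\e(u_\e,U)+\lambda_\e[\eta]^2.
\end{equation}

Now fix $L>0$. For small $\e$, we apply Lemma~\ref{lem_segment} with $v=u_\e^x$, $p=u(x)$ and $q=u(x+r\nu)$, and we integrate over $x\in K$. The error term is
\[
\int_0^L\!\!\int_K\Big(\omega\big(\abs{u_\e(x+\e t\nu)-u(x)}\big)+\omega\big(\abs{u_\e(x+r\nu-\e t\nu)-u(x+r\nu)}\big)\Big)\,dx\,dt.
\]
It tends to zero by bounded convergence, since $u_\e(\cdot\pm\e t\nu)\to u$ in $L^1(\R^n)$ for each $t$. Using~\eqref{average}, and letting first $\e\to0^+$ and then $L\to\infty$, we find
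\[
\frac{c_\#}r\int_K\abs{\tau_{r\nu}u}\,dx\le\liminf_{\e\to0^+}\G_\e(u_\e,U).
\]
Finally, we take $K=\supp\varphi$ and let $r\to0^+$. Then~\eqref{quotients}, with $g_j=u$, gives~\eqref{directional}.

\textbf{Step 2.} Taking $U=\R^n$ in~\eqref{directional}, we see that $u\in BV(\R^n)$. Let $K_1,\dots,K_m$ be disjoint compact sets. Choose disjoint open sets $U_j\supset K_j$, and unit vectors $\nu_j$ with $\abs{Du(K_j)}=\nu_j\cdot Du(K_j)$. Since $\sum_j\G_\e(u_\e,U_j)\le\G_\e(u_\e)$, it follows from~\eqref{directional} that
\[
c_\#\sum_{j=1}^m\abs{Du(K_j)}\le c_\#\sum_{j=1}^m\abs{\partial_{\nu_j}u}(U_j)\le\liminf_{\e\to0^+}\G_\e(u_\e).
\]
By the definition of the total variation of a vector measure and by inner regularity, the supremum of the left-hand side over all such families is $c_\#\abs{Du}(\R^n)=c_\#\Per(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}\,{\rm(ii)} for $s\ge1/2$]
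We may assume that $u=\chi_E$ with $E$ bounded and $\Per(E)<\infty$. There are then bounded smooth sets $E_j$ with $\chi_{E_j}\to\chi_E$ in $L^1$ and $\Per(E_j)\to\Per(E)$, see~\cite[Theorem~1.24]{G}. (For $n=1$, the set $E$ is already a finite union of intervals, up to a null set.) By a diagonal argument, we may therefore take $E$ smooth.

Let $\rho$ be the signed distance from $\partial E$, positive in $E$, and let $\nu$ be the inner normal. Given a smooth profile $\gamma$, set
\[
u_\e:=\gamma(\rho/\e).
\]
Then $u_\e\in X$ and $u_\e\to\chi_E$ in $L^1$. For fixed $h\in\R^n$, the functions $W(u_\e)$, $\nabla u_\e$ and $\tau_{\e h}u_\e$ vanish outside a tube $\{\abs{\rho}\le T\e\}$, where $T$ depends only on $\gamma$ and $h$. In this tube we use the coordinates $x=p+\e t\nu(p)$, with $p\in\partial E$ and $\abs{t}\le T$. They satisfy $\rho(x)=\e t$ and
\[
dx=\e\big(1+O(\e)\big)\,dt\,d\mathcal{H}^{n-1}(p),
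\qquad
\rho(x+\e h)=\e\big(t+h\cdot\nu(p)\big)+O(\e^2).
\]
Consequently, as $\e\to0^+$,
\begin{gather}
\frac1\e\int_{\R^n}W(u_\e)\,dx\to\Per(E)\int_\R W(\gamma)\,dt,
\qquad
\norm{\nabla u_\e}_1\to\Per(E)\,\norm{\gamma'}_1,\label{tube1}\\
\frac1\e\norm{\tau_{\e h}u_\e}_2^2\to\int_{\partial E}\norm{\tau_{h\cdot\nu(p)}\gamma}_2^2\,d\mathcal{H}^{n-1}(p).\label{tube2}
\end{gather}
In addition, for all $h$ and $\e$,
\begin{equation}\label{domination}
\norm{\tau_hu_\e}_2^2\le\norm{\tau_hu_\e}_\infty\norm{\tau_hu_\e}_1\le\min\{1,C\abs{h}/\e\}\,\norm{h\cdot\nabla u_\e}_1.
\end{equation}

If $s=1/2$, we take $\gamma$ nondecreasing, so that $\norm{\gamma'}_1=1$. The increments with $\abs{h}<\e$ contribute $O(1)$ to $[u_\e]^2$, by~\eqref{domination}. So do those with $\abs{h}>1$, because $\norm{\tau_hu_\e}_2^2\le2\norm{u_\e}_1$. By~\eqref{domination} and~\eqref{sphere}, the remaining ones contribute at most $c_\#\abs{\log\e}\,\norm{\nabla u_\e}_1$. In view of~\eqref{tube1}, we conclude that $\limsup\G_\e(u_\e)\le c_\#\Per(E)$.

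If $s>1/2$, then by~\eqref{domination} the left-hand side of~\eqref{tube2} is at most $C\min\{\abs{h},\abs{h}^2\}$, which is integrable against $\abs{h}^{-n-2s}$. Dominated convergence and~\eqref{marginal} give
\[
\lambda_\e[u_\e]^2=k_n\int_{\R^n}\frac1\e\norm{\tau_{\e h}u_\e}_2^2\,\frac{dh}{\abs{h}^{n+2s}}\longrightarrow\Per(E)\,[\gamma]^2.
\]
Together with~\eqref{tube1}, this shows that $\G_\e(u_\e)\to\G_1(\gamma)\Per(E)$. Mollifying a profile does not increase its seminorm, and it changes $\int W(\gamma)$ as little as we wish. Hence the infimum in~\eqref{tension} is approached by smooth profiles, and a last diagonal argument proves (ii).
\end{proof}

\section{$\Gamma$-convergence for $s\in(0,1/2)$}\label{sec_nonlocal}

In the remaining range $\lambda_\e=1$, and the elementary argument of~\cite{SV,MV} applies. We include it to complete the proof.

\begin{proof}[Proof of Theorem~\ref{thm_main} for $s\in(0,1/2)$]
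Let $u_\e\to u$ in $X$, with $\liminf\F_\e(u_\e)<\infty$. As in~\eqref{wells}, the limit $u$ is a characteristic function. Since $\widehat{u_\e}\to\widehat u$ pointwise and $S_s\ge0$, Fatou's lemma gives
\[
\liminf_{\e\to0^+}\F_\e(u_\e)\ge\int_{\R^n}S_s\abs{\widehat u}^2\,d\xi=\F(u).
\]
This is (i). For (ii), take $u_\e:=u$. If $u$ is a characteristic function then $\F_\e(u)=\F(u)$, and otherwise $\F(u)=+\infty$.
\end{proof}

\end{document}
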